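\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\C{{\mathbb C}}
\def\g{{\mathfrak g}}
\def\ad{{\rm ad}}
\def\alt{{\rm alt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}

\title{Weight systems with a fixed number of legs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

How many Vassiliev invariants of order~$n$ are there? Lando and Zhukov~\cite{LZ}
carried the $4$-term relations over to binary delta-matroids partly in the hope of
estimating this number. The classical estimates are far apart: Dasbach's lower bound
for primitive weight systems has the form $e^{c\sqrt n}$~\cite{D}, while Zagier's upper
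bound is factorial~\cite{Z}. Primitive weight systems are linear functions on connected
Jacobi diagrams~\cite{BN}, and they split according to the number~$k$ of legs; this is the
splitting into eigenspaces of the cabling operations~\cite{KSA}. Kneissler~\cite{K3} stated a
conjecture implying that, for fixed~$k$, their dimension grows at most quadratically in~$n$.
We know of no polynomial upper bound in the literature for any even~$k$.

The aim of this paper is to prove such a bound for every~$k$, up to the torsion of a single
operator. Let~$t$ be the operator that inserts a bubble in an edge of a diagram, and call a
weight system {\it stable\/} if it vanishes on all elements killed by a power of~$t$.
Weight systems of semisimple Lie algebras are stable, and so are all primitive weight systems of
order at most~$12$. We show that {\it the stable primitive weight systems of order~$n$ with~$k$
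legs form a space of dimension $O(n^{\lfloor k/2\rfloor+1})$}. The same holds for numbered legs,
that is, for string links (Theorem~\ref{tgrowth}). Behind this bound is a statement in which no
torsion is discarded: every connected diagram with~$k$ legs is a combination of diagrams that
consist of a totally antisymmetric core, one ladder, and a bounded number of other vertices
(Theorem~\ref{tcore}). The method also shows that, for a Lie algebra with nondegenerate Killing
form in a tensor category, finite-dimensionality of the span of four-legged diagrams implies the same
for any number of legs (Theorem~\ref{tfinite}).

These results fall short of Kneissler's conjecture in two ways. Our exponent depends on~$k$. Moreover, we do
not bound the torsion, which is nonzero by a theorem of Vogel~\cite{V}; we only show that
superpolynomial growth, if it occurs, must already occur in the torsion of totally antisymmetric
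diagrams (Corollary~\ref{ctorsion}). We obtain no new bound for the sum over all~$k$.

We work with Jacobi diagrams rather than with delta-matroids, and we rely on Vogel's algebra~$\Lambda$
and on two theorems of Kneissler, recalled in Sec.~\ref{sgen}. The algebra of horizontal chords in
Sec.~\ref{sfour} also goes back to Vogel. Marin~\cite{M} studied its quotient by a quadratic relation
for at most five strands.

\section{Spaces of Jacobi diagrams}

A {\it Jacobi diagram\/} is a graph with trivalent and univalent vertices, with a cyclic order chosen at
each trivalent vertex. Univalent vertices are called {\it legs}; from now on, ``vertex'' means
trivalent vertex.

\subsection{The graded vector spaces}

Let $F_g(m)$ be the vector space over~$\C$ spanned by connected diagrams with~$m$ numbered legs and first
Betti number~$g$, modulo the AS and IHX relations. Put $F(m)=\bigoplus_gF_g(m)$. A diagram in $F_g(m)$ has
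$2g+m-2$ vertices and order $n=g+m-1$. The group~$S_m$ permutes the legs, and $s_{ij}$ denotes a
transposition. Let $B_g(m)\subset F_g(m)$ be the subspace of symmetric elements, and let $F^\alt(m)\subset F(m)$
be the subspace of {\it alternating\/} elements, on which $S_m$ acts by the sign. Primitive weight systems
of order~$n$ with~$k$ legs are the linear functions on $B_{n-k+1}(k)$.

We write a diagram as a multilinear expression $D(a_1,\dots,a_m)$, as if the~$a_i$ belonged to a Lie algebra
with an invariant scalar product. A vertex is a bracket, and a repeated letter~$e$ stands for an edge.
This is only a notation: the AS and IHX relations are the skew symmetry and the Jacobi identity.

\subsection{Forks, chords and merges}

\begin{definition}
The {\it fork}, the {\it chord\/} and the {\it merge\/} are the linear maps
\begin{eqnarray*}
\Delta_{ij}:F_g(m-1)\to F_g(m),&&(\Delta_{ij}D)(a_i,a_j,\dots)=D([a_i,a_j],\dots),\\
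\tau_{ij}:F_{g-1}(m)\to F_g(m),&&(\tau_{ij}D)(a_i,a_j,\dots)=D([e,a_i],[e,a_j],\dots),\\
\mu_i:F_{g-1}(m+1)\to F_g(m),&&(\mu_iD)(a_i,\dots)=D([e,a_i],e,\dots).
\end{eqnarray*}
The two legs of~$D$ joined by a merge are denoted by~$u$ and~$v$.
\end{definition}

We omit the indices of $\Delta$ and~$\mu$ when they are clear. Insertion of a bubble in an edge of a connected
diagram does not depend on the edge~\cite{V}. It defines an operator~$t$, normalized by
$D([e,[e,a_1]],\dots)=-2tD$, which commutes with the three maps above. Insertion of a triangle at a vertex
is also multiplication by~$\pm t$.

The Jacobi identity gives the following standard relations, in which $i,j,l$ are distinct and~$a$ is the
leg split by~$\Delta_{jl}$:
\begin{eqnarray}
&&\textstyle\sum_iD(a_1,\dots,[b,a_i],\dots,a_m)=0;\label{einv}\\
&&\tau_{ij}s_{ij}=s_{ij}\tau_{ij}=\tau_{ij}-\Delta_{ij}\mu;\label{esym}\\
&&[\tau_{ij},\tau_{il}+\tau_{jl}]=0;\label{e4t}\\
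&&(\tau_{ij}+\tau_{il})\Delta_{jl}=\Delta_{jl}\tau_{ia};\label{eleib}\\
&&\textstyle\sum_{j\ne i}\tau_{ij}=2t.\label{esum}
\end{eqnarray}
Relation~(\ref{e4t}) is the $4$-term relation, and~(\ref{esum}) is~(\ref{einv}) with $b=e$ and~$a_i$ replaced
by~$[e,a_i]$. Operations on disjoint sets of legs commute.

\begin{lemma}\label{lbasic}
{\rm(a)} For $g\ge1$ and any leg~$i$, the map $\mu_i:F_{g-1}(m+1)\to F_g(m)$ is onto.

{\rm(b)} If~$T$ is alternating, then the alternating part of $\mu_1T$ is zero.

{\rm(c)} If $T\in F^\alt(m)$, then $\tau_{ij}T\in\Delta_{ij}F(m-1)$ and $tT\in\sum_j\Delta_{1j}F(m-1)$.
\end{lemma}

{\bf Proof.} (a) If the vertex adjacent to the leg~$i$ lies on a cycle, the diagram is in the image. Otherwise take a
shortest path from this vertex to a cycle and apply IHX to its last edge. In both resulting diagrams the
distance to a cycle is smaller.

(b) Apply~(\ref{einv}) with $b=e$ to the arguments $a_1,e,a_2,\dots$. The term containing $[e,e]$ vanishes, and
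we get $(1-\sum_{j>1}s_{1j})\mu_1T=0$. On alternating elements the operator in parentheses is a positive scalar.

(c) By~(\ref{esym}), $2\tau_{ij}T=\Delta_{ij}\mu T$. Now use~(\ref{esum}).

Part~(c) is the diagrammatic form of the classical homotopy formula for the Casimir operator in Lie algebra cohomology.

\section{Generalities on Vogel's algebra and ladders}\label{sgen}

{\it Vogel's algebra\/} is $\Lambda=F^\alt(3)$, graded by~$g$. An element of~$\Lambda$ can be inserted at a vertex
of a connected diagram, and the result does not depend on the vertex~\cite{V}. Thus~$\Lambda$ is a commutative
algebra containing~$t$, each $F(m)$ with $m\ge3$ is a $\Lambda$-module, and forks, chords and merges between these
modules are $\Lambda$-linear. Let~$\Lambda_+$ be the part of positive degree.

An {\it $n$-ladder\/} is a subdiagram formed by two rails joined by~$n$ consecutive rungs; in our notation it is~$\tau_{12}^n$.
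Merging the two ends of one rail gives, up to a sign, Vogel's element $x_n\in\Lambda$ of degree~$n$.
Let $\Lambda_0\subset\Lambda$ be the subalgebra generated by~$t$ and the~$x_n$.

\begin{theorem}[\cite{K2}]\label{tK2}
The part of degree~$d$ of~$\Lambda_0$ has dimension at most $\lfloor d^2/12+1/2\rfloor+1$.
\end{theorem}

\begin{theorem}[square tunneling; \cite{K1}, \cite{K3}]\label{tK1}
Suppose that a connected diagram contains a $p$-ladder and, disjoint from it, a $q$-ladder, with $p\ge4$ and $q\ge2$.
Moving two rungs from the first ladder to the second does not change the diagram modulo multiples of~$t$ and of the~$x_n$.
\end{theorem}

In~\cite{K3} this is stated for unnumbered legs. It is derived from local relations that do not involve the legs,
and we use it for numbered ones as well. Polynomial growth, with a larger exponent, does not depend on
Theorem~\ref{tK1}; see Remark~\ref{rindep}.

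\section{Isolated legs}

For a linear function~$w$ on $F_g(m)$ and an operation~$X$ with values in $F_g(m)$, we write $wX$ for $w\circ X$.

\subsection{Functions with an isolated leg}

\begin{definition}
Two legs $i,j$ are {\it far\/} for~$w$ if $w\tau_{ij}=0$ and $w\Delta_{ij}=0$. A leg is {\it isolated\/} if it is far
from all the other legs.
\end{definition}

We need one more operation, $E_{ij}:F_{g-2}(m+1)\to F_g(m)$. It attaches the tree
$\langle a_i,\ad_{z_1}\ad_{z_2}\ad_{z_3}a_j\rangle$ to three legs $z_1,z_2,z_3$ of a diagram. The legs $i,j$ are then
joined by a path with three vertices, whereas $\tau_{ij}$ and $\Delta_{ij}$ join them by paths with two vertices and one vertex.
Up to numbering of the inner legs,
\begin{equation}\label{eear}
\mu_i\tau_{uj}=\pm E_{ij},\qquad\mu_i\Delta_{uj}=\pm\tau_{ij},
\end{equation}
and likewise with~$v$ in place of~$u$. Exchanging two neighboring letters~$z$ changes~$E_{ij}$ by $\pm\tau_{ij}\mu$, and reversing the
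path gives the sign $(-1)^3$. Hence
\begin{equation}\label{eodd}
w\tau_{ij}=0\ \Longrightarrow\ wE_{ij}\text{ is symmetric in }z_1,z_2,z_3\text{ and }ws_{ij}E_{ij}=-wE_{ij}.
\end{equation}

\begin{lemma}\label{linherit}
Suppose that~$i$ is isolated for~$w$, and let $j,l\ne i$. Then~$i$ is isolated for $w\tau_{jl}$ and for $w\Delta_{jl}$.
Moreover, $w\Delta_{jl}E_{ia}=0$, where~$a$ is the leg split by the fork.
\end{lemma}

{\bf Proof.} For the first statement, only the legs $j,l,a$ need attention. By~(\ref{e4t}) and~(\ref{eleib}),
$$
\tau_{jl}\tau_{ij}=\tau_{ij}(\tau_{jl}+\tau_{il})-\tau_{il}\tau_{ij},\qquad
\tau_{jl}\Delta_{ij}=\Delta_{ij}\tau-\tau_{il}\Delta_{ij}.
$$
Relation~(\ref{eleib}) also expresses $\Delta_{jl}\tau_{ia}$ through $\tau_{ij}$ and~$\tau_{il}$, and the Jacobi identity expresses
$\Delta_{jl}\Delta_{ia}$ through $\Delta_{ij}$ and~$\Delta_{il}$. All the resulting terms are killed by~$w$.

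For the second statement, expand $\langle a_i,\ad_{z_1}\ad_{z_2}\ad_{z_3}[a_j,a_l]\rangle$ by the Leibniz rule. In each term one of
$a_j,a_l$, say~$a_j$, receives at most one operator~$\ad_z$. If it receives none, the term has the form $\pm\Delta_{ij}E$. If it
receives one, the term has the form $\pm\tau_{ij}\tau$.

\begin{theorem}\label{tisol}
Let $m\ge3$. If a linear function~$w$ on $F_g(m)$ has an isolated leg, then all legs are isolated and~$w$ is alternating.
\end{theorem}

{\bf Proof.} We use induction on the number $2g+m-2$ of vertices, for all $m\ge3$ at once. Let~$i$ be isolated. Every Lie monomial
containing~$a_i$ is a combination of left-normed monomials beginning with~$a_i$. Thus trees are spanned by forks at~$i$, and $w=0$
if $g=0$. Let $g\ge1$ and $j,l\ne i$.

{\it Step 1: $w\Delta_{jl}=0$.} For $m=3$, relation~(\ref{einv}) turns a fork at $j,l$ into a fork at $i,j$. Let $m\ge4$ and
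$w'=w\Delta_{jl}$. By Lemma~\ref{linherit} and induction, $w'$ is alternating and all its legs are isolated. The same lemma gives $w'E_{ia}=0$.
Since~$w'$ is alternating, $w'E_{ib}=0$ for every leg $b\ne i$.

Consider $w''=w'\mu_i$. By~(\ref{eear}), the leg~$u$ is far from every such~$b$. It is also far from~$v$. Indeed, $\mu_i\tau_{uv}$ and
$\mu_i\Delta_{uv}$ create a triangle and a bubble, while $w't=0$ by~(\ref{esum}). By induction, $w''$ is alternating. By
Lemma~\ref{lbasic}(b) it vanishes on alternating elements, so $w''=0$. By Lemma~\ref{lbasic}(a), $w'=0$.

{\it Step 2: $w\tau_{jl}=0$.} By Lemma~\ref{linherit} and induction, $w\tau_{jl}$ is alternating. By~(\ref{esym}) and Step~1, it is symmetric
in $j,l$. Hence it is zero, and all legs of~$w$ are isolated.

{\it Step 3: $w$ is alternating.} Otherwise $w(1+s_{23})\ne0$ after renumbering. All legs of this function are isolated, so we
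may assume that $w\ne0$ is symmetric in the legs $2,3$.

The function $w\mu_1$ is nonzero and symmetric in $2,3$. By induction its leg~$2$ is not isolated. This leg is far from the legs
$3,\dots,m$, and the forks joining it to~$u$ and~$v$ are killed because of~(\ref{eear}). Therefore $wE_{12}\ne0$.

By~(\ref{eodd}), $wE_{12}$ is symmetric in $z_1,z_2,z_3$. By induction its leg~$3$ is not isolated. This leg is far from
$4,\dots,m$, so it is not far from~$z_3$. Now look at the path from the leg~$2$ to the leg~$3$. In $E_{12}\Delta_{z_33}$ it has two
vertices, and in $E_{12}\tau_{z_33}$ it has three. In both cases the rest of the tree is a chord at the leg~$1$:
$$
E_{12}\Delta_{z_33}=\pm\tau_{23}\tau,\qquad E_{12}\tau_{z_33}=\pm E_{23}\tau,
$$
up to numbering of the inner legs. But $w\tau_{23}=0$, and $wE_{23}=0$ by~(\ref{eodd}), since $ws_{23}=w$. This contradiction completes the proof.

\begin{corollary}\label{cspan}
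For $m\ge3$,
$$
F(m)=F^\alt(m)+\sum_{i,j}\tau_{ij}F(m)+\sum_{i,j}\Delta_{ij}F(m-1).
$$
\end{corollary}

Indeed, a function vanishing on the last two sums is alternating, and so is determined by its restriction to $F^\alt(m)$.

\subsection{Three and four legs}

We need the following auxiliary statement as the base of our induction. It is Conjecture~1.2 of~\cite{K2}.

\begin{proposition}\label{pLambda}
We have $F(3)=\Lambda=\Lambda_0$. In particular, $\dim F_g(3)=O(g^2)$.
\end{proposition}

{\bf Proof.} On $F(3)$, the three equations~(\ref{esum}) give $\tau_{ij}=t$. A fork $D([a_1,a_2],a_3)$ is skew in $a_1,a_2$, and
by~(\ref{einv}) it is skew in $a_1,a_3$. Corollary~\ref{cspan} and induction on~$g$ show that $F(3)=\Lambda$.

Let $R\subset F(4)$ be the $\Lambda$-submodule generated by the $n$-ladders, $n\ge1$, with all numberings of their four ends. It
contains the trees, and hence all forks $\Delta F(3)$. We claim that it is stable under chords.

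The trees are spanned by the two $1$-ladders having $i,j$ at the same end. Therefore chords take $\Delta F(3)$ into~$R$.
Let~$X$ be a ladder with the legs $1,2$ at one end. Then $\tau_{12}X$ and $\tau_{34}X$ are ladders, and $X-s_{12}X\in\Delta F(3)$.
By symmetry it remains to consider $Y=\tau_{13}X$. Modulo~$R$ we have $s_{13}Y\equiv Y$ by~(\ref{esym}), whereas~(\ref{esum}) gives
$$
Y+s_{12}Y\equiv(\tau_{13}+\tau_{23})X=(2t-\tau_{34})X\equiv0.
$$
On the class of~$Y$, the permutation $s_{12}s_{13}s_{12}=s_{13}s_{12}s_{13}$ thus acts both by~$1$ and by~$-1$. So $Y\in R$, as claimed.

Corollary~\ref{cspan} and Lemma~\ref{lbasic}(c) now give $F(4)=R+F^\alt(4)$. By Lemma~\ref{lbasic}(a,b), $\Lambda_+=\mu R$. Merging two ends of an
$n$-ladder gives a combination of $t^n$ and~$x_n$. Induction on the degree shows that $\Lambda=\Lambda_0$, and Theorem~\ref{tK2} applies.

\section{Four-term relations and growth}\label{sfour}

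By~(\ref{esym}), a chord absorbs the transposition of its ends up to a diagram that factors through fewer legs. We first study the
algebra in which it does so exactly.

\subsection{The algebra of horizontal chords}

\begin{definition}
The graded algebra~$H_m$ is generated by $\C[S_m]$ in degree~$0$ and by elements $\tau_{ij}=\tau_{ji}$ of degree~$1$. The relations are
$\sigma\tau_{ij}\sigma^{-1}=\tau_{\sigma(i)\sigma(j)}$ for $\sigma\in S_m$, commutation of disjoint chords, the $4$-term relation~(\ref{e4t}), and
$$
\tau_{ij}s_{ij}=\tau_{ij}.
$$
\end{definition}

The element $c=\sum_{i<j}\tau_{ij}$ is central. Let $H'$ be the image of $H_{m-1}$ in~$H_m$, acting on the strands $1,\dots,m-1$, and let~$H'_+$ be
its part of positive degree. Let $\epsilon\in\C[S_{m-1}]$ be the antisymmetrizing idempotent, and put $V=\C[S_m]\,H'\,\C[S_m]$. The next statement
plays the role of the Markov decomposition of Hecke algebras.

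\begin{proposition}\label{pMarkov}
For $m\ge2$ we have $H_m=H'V+\C[c]\,\epsilon\,\tau_{1m}H'V$.
\end{proposition}

{\bf Proof.} The case $m=2$ is clear, so let $m\ge3$. Write monomials with the permutation on the right. A monomial whose chords miss
some strand lies in~$V$. Let~$X$ be a monomial whose chords touch all the strands.

The first identity in the proof of Lemma~\ref{linherit} moves a chord at any prescribed strand to the left, without changing the set of
strands touched. Doing this for the strand~$1$, we write~$X$ modulo $H'_+H_m$ as a combination of monomials $\tau_{1m}X'$, where~$X'$ touches the
strand~$2$. Now do the same for the strand~$2$ in~$X'$. A chord $\tau_{2j}$ with $j\ne1,m$ commutes with~$\tau_{1m}$ and lies in~$H'_+$.
Also, $\tau_{1m}\tau_{2m}=\tau_{1m}\tau_{12}s_{1m}$. Hence $X\equiv\tau_{1m}\tau_{12}Y$ for some~$Y$. By the $4$-term relation,
$$
(1+s_{12})\tau_{1m}\tau_{12}=(\tau_{1m}+\tau_{2m})\tau_{12}=\tau_{12}(\tau_{1m}+\tau_{2m})\in H'_+H_m.
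$$
The same applies to any two of the first $m-1$ strands, so $X\equiv\epsilon X$ modulo $H'_+H_m$.

Since $\tau_{ij}s_{ij}=\tau_{ij}$, we have $\epsilon H'_+=H'_+\epsilon=0$. In particular $\epsilon X\in\epsilon\tau_{1m}H_m$, and
$$
H_m=V+H'_+H_m+\epsilon\tau_{1m}H_m.
$$
Multiplying by~$H'_+$ on the left kills the last summand. Induction on the degree then gives $H'_+H_m\subset H'V$. Thus
$H_m=H'V+\epsilon\tau_{1m}H_m$, and by iteration $H_m=\sum_{n\ge0}(\epsilon\tau_{1m})^nH'V$. Finally, $(m-1)\epsilon\tau_{1m}\epsilon=\epsilon c\epsilon=c\epsilon$.

\begin{corollary}\label{cnil}
For all~$m$ and~$N$ there is an~$L$ such that every homogeneous element of~$H_m$ of degree at least~$L$ lies in the two-sided ideal generated by~$\tau_{12}^N$.
\end{corollary}

{\bf Proof.} We show by induction on $m\ge2$ that the graded quotient~$A$ by this ideal is finite dimensional. The images of~$H'$ and~$V$ in~$A$ are
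finite dimensional, so~$A$ is a finitely generated graded $\C[c]$-module by Proposition~\ref{pMarkov}. If~$A$ is infinite dimensional, then~$c$ is not nilpotent, and
$A/(c-1)A$ is a nonzero finite dimensional algebra. In its regular representation $c=1$ has nonzero trace. But~$c$ is a sum of the nilpotent
elements~$\tau_{ij}$, a contradiction.

The last step is an infinitesimal version of the determinant argument of Vafa~\cite{Va}.

\subsection{Reduction to a core and one ladder}

A {\it word\/} is a product of chords and permutations, and its {\it degree\/} is the number of chords. Words act on $F(m)$ and satisfy all the
relations of~$H_m$ but the last. The last one holds up to the term $\Delta\mu$ in~(\ref{esym}). This gives the following {\it replacement rule}.

{\it If two linear combinations of words of degree~$d$ are equal in~$H_m$, then their difference maps $F(m)$ into $\sum h\Delta F(m-1)$, the sum being
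over words~$h$ of degree less than~$d$.}

By Corollary~\ref{cspan} and Lemma~\ref{lbasic}(c),
\begin{equation}\label{estep}
F(m)=F^\alt(m)+\sum_hh\,\Delta F(m-1).
\end{equation}
Iterating this and using $F(3)=F^\alt(3)$, we see that $F(m)$ is spanned by the {\it monotone\/} elements
$$
h_m\Delta\,h_{m-1}\Delta\cdots h_{j+1}\Delta\,T,\qquad T\in F^\alt(j),\quad3\le j\le m,
$$
where~$h_i$ is a word on~$i$ legs. We call~$T$ the {\it core}.

\begin{theorem}\label{tcore}
For every $m\ge4$ there are finitely many families of operators
$$
P^{(n)}=X\,\tau_{12}^n\,Y:F(j_P)\to F(m),\qquad n=0,1,2,\dots,
$$
where $3\le j_P<m$ and $X,Y$ are fixed compositions of forks, chords and permutations, such that
$$
F(m)=F^\alt(m)+\sum_P\sum_{n\ge0}P^{(n)}F^\alt(j_P).
$$
\end{theorem}

{\bf Proof.} Choose~$L$ as in Corollary~\ref{cnil} for $N=4$ and all the algebras~$H_i$, $4\le i\le m$. Call a word {\it short\/} if its degree is
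less than~$L$, and {\it long\/} otherwise. Let~$M$ be spanned by the monotone elements in which all words are short, except possibly for one of the form
$h'\tau_{12}^nh''$ with $h',h''$ short. We must show that $M=F(m)$. Since~$\Lambda$ acts on the core, $M$ is a $\Lambda$-submodule. By induction on~$g$, it
is therefore enough to show that every monotone element lies in $M+\Lambda_+F(m)$.

Assign to a monotone element the vector $(\deg h_m,\dots,\deg h_4)$, missing words having degree~$0$. We use induction on this vector in the
lexicographic order. Replacing~$h_i$ by a combination of words equal to it in~$H_i$ produces an error in which the word on~$i$ legs has smaller degree and
is applied to a fork of an element of $F(i-1)$. Expand that element in monotone ones. The error then has a smaller vector, so such replacements are
allowed. In particular, we may assume that any given long word, or long subword, contains a $4$-ladder.

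Suppose that $h_i$ and~$h_l$ are both long, with $i>l$. By Theorem~\ref{tK1}, modulo $\Lambda_+F(m)$ we can move two rungs from a $4$-ladder in~$h_i$ to a ladder in~$h_l$.
This decreases the vector.

Suppose that exactly one word is long. Write it as $h'\tau_{12}^nh''$ with $n\ge4$. If~$h'$ or~$h''$ is long, make it contain a $4$-ladder and move two rungs from
this ladder to~$\tau_{12}^n$. The vector does not change, while $\deg h'+\deg h''$ decreases. After finitely many such steps we arrive in~$M$.

\subsection{Polynomial growth}

\begin{theorem}\label{tgrowth}
For every $m\ge3$ there is a constant~$C_m$ such that, for all~$g$,
$$
\dim t^{m-3}F_g(m)\le C_m(g+1)^{\lfloor m/2\rfloor+1}.
$$
Consequently, for fixed~$k$, the stable primitive weight systems of order~$n$ with~$k$ legs form a space of dimension $O(n^{\lfloor k/2\rfloor+1})$.
\end{theorem}

{\bf Proof.} Put $f_m(g)=\dim t^{m-3}F_g(m)$ and $a_m(g)=\dim t^{m-3}F^\alt_g(m)$. By Proposition~\ref{pLambda}, $f_3=a_3=O(g^2)$.
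For $m\ge4$, Lemma~\ref{lbasic}(c) gives $tF^\alt_g(m)\subset\sum_j\Delta_{1j}F_{g+1}(m-1)$, whence
$$
a_m(g)\le(m-1)f_{m-1}(g+1).
$$
In Theorem~\ref{tcore}, the number~$n$ is determined by the family~$P$, by~$g$, and by the Betti number~$g'$ of the core. Therefore
$$
f_m(g)\le a_m(g)+C\sum_{j=3}^{m-1}\ \sum_{g'\le g}a_j(g'),
$$
where~$C$ is the number of families. By induction, $a_j=O(g^{\lfloor m/2\rfloor})$ for $3\le j<m$, and $a_m=O(g^{\lfloor m/2\rfloor+1})$.
This proves the inequality.

A stable weight system on $B_g(k)$ vanishes on the kernel of~$t^{k-3}$, so it factors through $t^{k-3}B_g(k)\subset t^{k-3}F_g(k)$. For $k\le2$, use
Lemma~\ref{lbasic}(a) and Proposition~\ref{pLambda}, together with $F(1)=0$, which follows from the fact that $F(2)$ is symmetric~\cite{V}.

\begin{corollary}\label{ctorsion}
Let $k\ge4$. Suppose that the kernel of~$t$ on $F^\alt_g(j)$ has polynomially bounded dimension for each~$j$ with $4\le j<k$. Then $\dim B_g(k)$ is
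polynomially bounded. If these kernels have dimension $O(g^2)$, then $\dim B_g(k)=O(g^{\lfloor k/2\rfloor+1})$.
\end{corollary}

Indeed, $\dim F^\alt_g(j)$ is at most the dimension of this kernel plus $(j-1)\dim F_{g+1}(j-1)$, and the preceding induction applies to the spaces $F(j)$, $j<k$,
themselves. At the last step, symmetrization of the legs kills $F^\alt(k)$. For $k=4$ the hypothesis is empty.

\begin{remark}\label{rindep}
Here is a bound that does not use Theorem~\ref{tK1}. Suppose that the part of~$H_m$ of degree at most~$n$ has dimension $O(n^{d_m})$. By
Proposition~\ref{pMarkov} we can take $d_1=0$ and $d_m=2d_{m-1}+1=2^{m-1}-1$. By~(\ref{estep}), Lemma~\ref{lbasic}(c) and the replacement rule,
$tF(m)\subset\sum_hh\Delta F(m-1)$, where~$h$ runs over words forming a basis of~$H_m$. Since $3+d_4+\dots+d_m<2^m$, we obtain $\dim t^{m-3}F_g(m)=O(g^{2^m})$.
\end{remark}

\begin{example}
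For even~$k$ the stable dimension is unbounded. The character of~$\Lambda$ given by the Lie algebras $\mathfrak{so}_N$ maps the part of degree~$d$ onto a space
of dimension at least $d-3$, and does not vanish on~$t$~\cite{K2}. The wheel with~$k$ legs has nonzero weight in these algebras. Multiplying the wheel by elements
of~$\Lambda$, we get $\dim t^rB_g(k)\ge g-4$ for all~$r$.

Up to order~$12$ all primitive weight systems come from $\mathfrak{gl}_N$ and $\mathfrak{so}_N$~\cite{K0}, so they are stable. Their dimensions are listed in the table.
\end{example}

\begin{table}[h]
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c|c|c|c|c}
$n$&2&3&4&5&6&7&8&9&10&11&12\\
\hline $k=2$&1&1&1&2&2&3&4&5&6&8&9\\
\hline $k=4$&&&1&1&2&3&4&6&8&10&13\\
\hline $k=6$&&&&&1&2&3&5&8&11&15
\end{tabular}
\end{center}
\caption{Primitive weight systems of order~$n$ with~$k$ legs, after~\cite{K0,K3}}
\end{table}

\subsection{Lie algebras in tensor categories}

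Let~$\g$ be a Lie algebra with a nondegenerate invariant symmetric form in a $\C$-linear symmetric tensor category. Each diagram in $F(m)$ defines a morphism from
$\g^{\otimes m}$ to the unit object. Denote the span of these morphisms by $F_\g(m)$. We do not assume that the category has finite dimensional morphism spaces.
Whether a few local relations force such finiteness is a basic question about Vogel's universal Lie algebra and the exceptional series; see~\cite{M,MST}.

\begin{theorem}\label{tfinite}
Suppose that the Killing form of~$\g$ is a nonzero scalar multiple of the given form. If $F_\g(4)$ is finite dimensional, then $F_\g(m)$ is finite dimensional for every~$m$.
\end{theorem}

{\bf Proof.} For $m\le3$, use Lemma~\ref{lbasic}(a). The ladders in $F_\g(4)$ are linearly dependent, so some $N$-ladder is a combination of shorter ones.
Let $m\ge5$, and choose~$L$ for $m$ and~$N$ by Corollary~\ref{cnil}. Since~$t$ acts by a nonzero scalar, (\ref{estep}) and Lemma~\ref{lbasic}(c) give
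$F_\g(m)=\sum_hh\Delta F_\g(m-1)$. By the replacement rule, a word of degree at least~$L$ can be replaced by words containing an $N$-ladder and words of smaller degree.
The former also reduce to words of smaller degree. Hence only the finitely many words of degree less than~$L$ are needed, and the theorem follows by induction on~$m$.

\end{document}
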